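\documentclass{article}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\CP}[1]{\mathbb{CP}^{#1}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
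\numberwithin{equation}{section}

\begin{document}

\title{Framed instanton bundles on $\CP3$ \\ and lifts of twistor sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jardim and Verbitsky which
realizes the moduli space of framed instanton bundles on $\CP3$ inside
the space $\cals$ of twistor sections of the moduli space of framed
instantons on $\R^4$. The proof rests on the rigidity of the trivial
bundle on $\CP1$. It identifies the instanton bundles with the Zariski
open subspace of sections along which the tautological bundle is trivial.
The theorem as printed asserts that they fill $\cals$. We show that this
happens only in rank $2$ and charge $1$, and that the whole of $\cals$
is the moduli space of all framed bundles.
\end{abstract}

\tableofcontents

\section{Introduction}

A holomorphic map to the base of a principal $G$-bundle need not lift to
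the total space. It induces a principal bundle on its source, and the lifts
are the trivializations of this bundle. When the source is $\CP1$ and $G$
is a general linear group, the lifts are easy to control: a trivial bundle
stays trivial under small deformations, and two trivializations differ by a
constant matrix. In this paper we apply these two facts to twistor sections.

Recall that the complex structures induced by the quaternions on a
hyperk\"ahler manifold $M$ are parametrized by $\CP1$. They fit together
into a holomorphic family $\Tw(M)\to\CP1$, diffeomorphic to
$M\times\CP1$, called {\bf the twistor space}. Its holomorphic sections
form a complex space $\Sec(M)$. Among them are the {\bf horizontal
sections} $\{m\}\times\CP1$, whose normal bundles are sums of copies of
$\calo(1)$.

Let $\calm_0(r,c)$ be the moduli space of framed instantons of rank $r$ and
charge $c$ on $\R^4$, and put $\cals(r,c):=\Sec(\calm_0(r,c))$. Let
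$\calm_1(r,c)$ be the moduli space of instanton bundles on $\CP3$ framed
along a line. We assume $r\ge2$ and $c\ge1$, since otherwise these spaces
are empty or reduce to a point. M.~Jardim and M.~Verbitsky discovered
that evaluation of ADHM data gives a map
\[
  \Psi:\ \calm_1(r,c)\longrightarrow\cals(r,c).
\]
The abstract of \cite{JV1} announces an isomorphism onto a subvariety, and
the main theorem, in \cite[\S3.3]{JV1}, states that the two spaces are
biholomorphic. The complex structures are compared there by means of a
theorem of D.~Kaledin and M.~Verbitsky on non-Hermitian Yang--Mills
connections \cite[Theorem 7.2]{KV}, whose proof has to be transferred from
compact manifolds to $\R^4$. In the sequel \cite{JV2} an open embedding is
obtained by another route, through trisymplectic structures, a K\"ahler
potential on the space of sections, and trihyperk\"ahler reduction. These
are the only proofs known to us.

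The printed statement needs a correction, because it is false: the space
$\calm_1(3,1)$ is connected and $\cals(3,1)$ is not. The argument of
\cite{JV1} assumes that every section lifts to ADHM data, whereas there is
an obstruction, namely a vector bundle $\calv_s$ of rank $c$ on $\CP1$
attached to the section $s$.

Our main goal is a direct proof of the correct statement
(Theorem \ref{main}). For all $r$ and $c$, the map $\Psi$ is an isomorphism
of complex spaces onto the Zariski open subspace of $\cals(r,c)$ where
$\calv_s$ is trivial. Singular and non-reduced points are allowed. The
whole argument consists of Proposition \ref{lift}, Lemma \ref{twistor}, and
the fact that the sections of $\calo(1)$ are linear forms. Besides the
construction of the spaces in the statement, it uses only Grauert's
theorems on cohomology in families, applied to vector bundles on $\CP1$.
It needs no connections, no twistor transform, and no metric on
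$\cals(r,c)$.

The last three subsections are complements, not used in this proof. We show
that $\Psi$ is onto only for $(r,c)=(2,1)$, and that replacing
$\cals(r,c)$ by a component does not repair the printed statement. We then
prove that it becomes true if the word ``instanton'' is deleted:
$\cals(r,c)$ is the moduli space of all framed bundles on $\CP3$ of rank
$r$ with $c_2=c$. Finally, we recover the connection with symplectic
holonomy found in \cite{JV1}, on the open set where the normal bundle is a
sum of copies of $\calo(1)$.

None of the tools is new. The twistor space of a hyperk\"ahler quotient was
described by N.~Hitchin, A.~Karlhede, U.~Lindstr\"om and M.~Ro\v{c}ek
\cite{HKLR}; see \cite{Sw} for manifolds with an action of the quaternions,
and \cite[\S3.2]{Hi} for the principal bundle over the twistor space.
Regarding a curve in a quotient as a bundle with a section is the starting
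point of the theories of ADHM sheaves \cite{Di} and quasimaps \cite{CKM}.

\section{Twistor sections as homogeneous maps}

\subsection{Homogeneous maps and principal bundles}

Complex spaces are not assumed to be reduced, and ``Zariski open'' means
that the complement is a closed analytic subset. We write
$\Lambda:=\C^2\setminus\{0\}$, with coordinates $z=(z_0,z_1)$.

\begin{definition}
Let $M$ be a complex manifold with a holomorphic action of $\C^*$. Dividing
by the diagonal action, we obtain a fiber bundle
\[
  M(1):=(M\times\Lambda)/\C^*\longrightarrow\CP1 .
\]
Its sections are the {\bf homogeneous maps} $s:\Lambda\to M$, that is, the
holomorphic maps with $s(\lambda z)=\lambda s(z)$. We denote the space of
sections by $\Gamma(M)$.
\end{definition}

The space $\Gamma(M)$ is open in the Douady space of $M(1)$ \cite{Dou}. Its
complex structure is characterized by a universal property: for any complex
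space $T$, holomorphic maps $T\to\Gamma(M)$ are the same as holomorphic maps
$T\times\CP1\to M(1)$ over $\CP1$.

The next claim is a special case of Grauert's semicontinuity and base change
theorems.

\begin{claim}[{see \cite[Chapter III]{BS}}]\label{grauert}
Let $T$ be a complex space, $F$ a holomorphic vector bundle on
$T\times\CP1$, and $F_t$ its restriction to $\{t\}\times\CP1$. Then the sets
$\{t: H^k(F_t)=0\}$ are Zariski open. If $H^1(F_t)=0$, every section of
$F_t$ extends to $T'\times\CP1$ for some neighborhood $T'$ of $t$.
\end{claim}

Let $V$ be a finite-dimensional complex vector space and $G=GL(V)$. Let
$N\to M$ be a holomorphic principal $G$-bundle, and suppose that $\C^*$ acts
on $N$, commuting with $G$. Then $\C^*$ acts on $M$, and $N(1)\to M(1)$ is
again a principal $G$-bundle. It is the frame bundle of the {\bf
tautological bundle} $\calv:=(N(1)\times V)/G$. For $s\in\Gamma(M)$ we put
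$\calv_s:=s^*\calv$.

\begin{proposition}\label{lift}
The set $U:=\{s\in\Gamma(M):\calv_s\text{ is trivial}\}$ is Zariski open. The
natural map $\Gamma(N)\to\Gamma(M)$ has image $U$, and is a holomorphic
principal $G$-bundle over $U$. In particular, $\Gamma(N)/G\cong U$ as complex
spaces.
\end{proposition}

\begin{proof}
A bundle $F=\bigoplus\calo(k_a)$ on $\CP1$ is trivial if and only if
$H^0(F(-1))=H^1(F(-1))=0$. Hence $U$ is Zariski open by Claim \ref{grauert}.

A lift of a family of sections $f:T\times\CP1\to M(1)$ to $N(1)$ is the same
as a frame of $f^*\calv$. Taking $T$ to be a point, we see that the image is
$U$. Now let $s\in U$, and let $f$ be the universal family over a small
neighborhood $T$ of $s$ in $\Gamma(M)$. Since $H^1(\calv_s)=0$, the vectors
of a frame of $\calv_s$ extend to sections of $f^*\calv$. As $\CP1$ is
compact, they form a frame after we shrink $T$. This frame is a holomorphic
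lift $\tau:T\to\Gamma(N)$.

Given any holomorphic map $T'\to T$, each frame over $T'\times\CP1$ differs
from the pullback of $\tau$ by a unique holomorphic map
$T'\times\CP1\to G$. Its matrix entries are functions on $T'$ alone, like all
holomorphic functions on $T'\times\CP1$. Thus the map
\[
  G\times T\longrightarrow\Gamma(N)|_T,\qquad (g,t)\mapsto g\cdot\tau(t),
\]
is bijective on $T'$-valued points for every $T'$, so it is an isomorphism.
\end{proof}

\subsection{An example: the moduli space of instantons on $\R^4$}

We first recall how the hyperk\"ahler manifold $\calm_0=\calm_0(r,c)$ is
constructed. Fix Hermitian vector spaces $V$ and $W$ with $\dim V=c$ and
$\dim W=r$, and put
\[
  \mathbf B:=\End(V)\oplus\End(V)\oplus\Hom(W,V)\oplus\Hom(V,W).
\]
The group $G=GL(V)$ acts on $X=(A,B,I,J)\in\mathbf B$ by
$g\cdot X=(gAg^{-1},gBg^{-1},gI,Jg^{-1})$. The antilinear isometry
$jX:=(-B^*,A^*,-J^*,I^*)$ has square $-1$ and commutes with $U(V)$. It makes
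$\mathbf B$ a left module over the quaternions $\hh$. Put
\[
  \mu(X):=[A,B]+IJ,\qquad \mu_\R(X):=[A,A^*]+[B,B^*]+II^*-J^*J .
\]

\begin{definition}
A point $X\in\mathbf B$ is {\bf regular} if no proper subspace of $V$
invariant under $A$ and $B$ contains $I(W)$, and no nonzero invariant
subspace lies in $\ker J$. We denote by $N$ the set of regular solutions of
$\mu=0$, and by $L$ the set of solutions of $\mu=\mu_\R=0$ with trivial
stabilizer in $U(V)$.
\end{definition}

The following facts are classical (see \cite{Do} and \cite[Chapter 3]{Na}).
The map $\mu$ is a submersion along $N$, and $N$ is a holomorphic principal
$G$-bundle over the manifold $\calm_0:=N/G$, of complex dimension $2rc$. One
has $L\subset N$, and $L/U(V)\to N/G$ is a diffeomorphism. For $X\in L$, it
identifies $T_{[X]}\calm_0$ with the orthogonal complement in $T_XL$ to the
$U(V)$-orbit. This is a quaternionic subspace of $\mathbf B$, and in this way
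$\calm_0$ acquires its hyperk\"ahler structure, in which $i$ is the complex
structure of $N/G$. It agrees with the structure defined by the $L^2$-metric
on instantons \cite{Ma}.

Scalar multiplication in $\mathbf B$ preserves $N$ and commutes with $G$, so
$N\to\calm_0$ is a bundle of the kind considered in Proposition \ref{lift}.
For $z\in\Lambda$, put $q_z:=z_0+z_1j\in\hh$. We use the standard holomorphic
parametrization $[z]\mapsto q_z^{-1}iq_z$ of the sphere of complex structures
by $\CP1$.

\begin{lemma}\label{twistor}
There is a biholomorphism $\Tw(\calm_0)\cong\calm_0(1)$ over $\CP1$. It takes
the horizontal section through $[X]$, $X\in L$, to the homogeneous map
$z\mapsto[z_0X+z_1\,jX]$. In particular, $\cals(r,c)=\Gamma(\calm_0)$.
\end{lemma}

\begin{proof}
Expanding the products gives
\[
  \mu(z_0X+z_1\,jX)=z_0^2\,\mu(X)+z_0z_1\,\mu_\R(X)-z_1^2\,\mu(X)^* .
\]
So the equations $\mu(X)=\mu_\R(X)=0$ say that $\mu$ vanishes on $\hh X$.
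Since $\hh$ commutes with $U(V)$, it follows that nonzero quaternions
preserve $L$ and act on $\calm_0$. A unit quaternion $q$ is an isometry of
$\mathbf B$, so it acts on the tangent spaces described above by
$v\mapsto qv$. It is therefore a biholomorphism
$(\calm_0,q^{-1}iq)\to(\calm_0,i)$. Now consider the map
\[
  \calm_0\times\CP1\longrightarrow\calm_0(1),\qquad
  (m,[z])\mapsto[q_zm,z].
\]
It is a diffeomorphism, with inverse $[m',z]\mapsto(q_z^{-1}m',[z])$. Taking
$|z|=1$, we see that it is holomorphic on each twistor fiber. It is
holomorphic on each horizontal section, because $z_0X+z_1\,jX$ is linear in
$z$. Hence its differential is complex linear.
\end{proof}

\section{Framed bundles on $\CP3$}

\subsection{ADHM data and the main theorem}

\begin{definition}
Let $R$ be the space of linear maps $X(z)=z_0X_0+z_1X_1$ from $\C^2$ to
$\mathbf B$ such that $X(z)$ is regular for all $z\ne0$ and the three
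coefficients of $\mu(X(z))$ vanish. Its points are the {\bf globally regular
solutions of the $1$-dimensional ADHM equation}. As in \cite{JV1}, we put
$\calm_1(r,c):=R/G$. The holomorphic functions on this quotient are the
$G$-invariant ones.
\end{definition}

By a theorem of I.~Frenkel and M.~Jardim \cite{FJ}, the points of
$\calm_1(r,c)$ classify the framed {\bf instanton bundles} of rank $r$ with
$c_2=c$. These are the bundles $E$ on $\CP3$, trivialized along a fixed line,
for which $H^0(E(-1))$, $H^1(E(-2))$, $H^2(E(-2))$ and $H^3(E(-3))$ vanish.
For the version in families, see \cite[\S2]{HL}. The next proof does not use
this interpretation.

\begin{theorem}\label{main}
The map $\Psi$ sending $X\in R$ to the twistor section $z\mapsto[X(z)]$
induces an isomorphism of complex spaces
\[
  \calm_1(r,c)\ \cong\ \{s\in\cals(r,c):\ \calv_s\text{ is trivial}\}.
\]
The right hand side is Zariski open in $\cals(r,c)$ and contains all
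horizontal sections.
\end{theorem}

\begin{proof}
The bundle $\mathbf B(1)$ is $\mathbf B\otimes\calo(1)$. Its sections over
$T\times\CP1$ are the expressions $z_0X_0+z_1X_1$ with $X_0,X_1:T\to\mathbf B$
holomorphic. Such a section factors through $N(1)$ precisely when
$(X_0,X_1)$ factors through $R$. Thus $\Gamma(N)=R$. By Lemma \ref{twistor},
$\Gamma(\calm_0)=\cals(r,c)$, and the horizontal sections lift to $R$. It
remains to apply Proposition \ref{lift} to $N\to\calm_0$.
\end{proof}

\subsection{Sections which do not lift}\label{examples}

We now show that the condition on $\calv_s$ cannot be dropped. The local
lifts of a section $s$ glue to bundle maps
\begin{equation}\label{twisted}
  A,B:\calk\to\calk(1),\qquad I:W\otimes\calo\to\calk(1),\qquad
  J:\calk\to W\otimes\calo(1),
\end{equation}
where $\calk=\calv_s$, and these form a regular solution of $\mu=0$ at every
point. Conversely, suppose that a bundle $\calk$ of rank $c$ on $\CP1$ carries
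such maps. In local frames of $\calk$ they are local sections of $N(1)$, and a
change of frame acts through $G$. So they define a section
$s\in\cals(r,c)$ with $\calv_s\cong\calk$.

\begin{proposition}\label{counter}
The map $\Psi$ is surjective if and only if $(r,c)=(2,1)$. The spaces
$\calm_1(3,1)$ and $\cals(3,1)$ are not even homeomorphic.
\end{proposition}

\begin{proof}
Let $c=1$. Then $N$ is given by $I\neq0$, $J\ne0$, $IJ=0$. If $r=2$, we get
an exact sequence $0\to\calk(-1)\to\calo^{2}\to\calk(1)\to0$. It forces
$\deg\calk=0$, so $\Psi$ is onto. If $r=3$, the data
\[
  \calk=\calo(-1),\quad A=B=0,\quad I=(1,0,0),\quad J=(0,z_0^2,z_1^2)^{\sf T}
\]
define a section outside the image of $\Psi$. The locally constant function
$\deg\calv_s$ thus takes the values $0$ and $-1$, and $\cals(3,1)$ is
disconnected. On the other hand, the connected group $GL(W)$ brings any point
of $R$ to the form
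\[
  I=(z_0,z_1,0),\qquad J=(tz_1,-tz_0,l)^{\sf T},
\]
where $t\in\C^*$ and the linear forms $A$, $B$, $l$ are arbitrary. Hence
$\calm_1(3,1)$ is connected.

Next let $r=2$, and let $f_1,f_2$ be a basis of $W$. For $c=2$ take
$\calk=\calo(-1)\oplus\calo(1)$ and $d=3$. For $c=3$ take
$\calk=\calo(-1)\oplus\calo\oplus\calo(1)$ and $d=2$. Let $e_1,\dots,e_c$
correspond to the summands, and let $n$ be the shift $ne_a=e_{a+1}$,
$ne_c=0$. Put
\[
  A=z_0^d\,n,\quad B=z_1^d\,n,\quad If_1=e_1,\quad If_2=0,\quad
  Je_a=\delta_{ac}f_2 .
\]
The degrees agree with \eqref{twisted}, and $[A,B]=IJ=0$. For $z\ne0$, a
subspace invariant under $A$ and $B$ is invariant under $n$. It is the whole
space if it contains $e_1$, and it contains $e_c$ if it is nonzero. So the
data are regular.

Any $c\geq2$ is a sum of twos and threes. Take the direct sum of the
corresponding bundles, keeping the same $W$, and add the scalars $hz_0$ and
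$hz_1$ to $A$ and $B$ in the $h$-th block. We still have $[A,B]=IJ=0$. The
blocks have distinct joint eigenvalues for $z\ne0$, so an invariant subspace
is the sum of its intersections with them, and regularity follows as before.
Finally, $r$ can be increased in all these examples by extending $I$ and $J$
by zero.
\end{proof}

\begin{remark}
In the introduction of \cite{JV1}, the symbol $\Sec(M)$ refers to a component
of the space of rational curves. The map $\Psi$ need not be onto with this
reading either. Let $\calk_t$ be the extension of $\calo(1)$ by $\calo(-1)$
with class $t\in H^1(\calo(-2))=\C$. It is self-dual, and it is trivial
exactly when $t\ne0$. A basis of $H^0(\calk_t(1))$, holomorphic in $t$, gives
a surjection $p_t:\calo^4\to\calk_t(1)$. The maps $A=B=0$, $I=(p_t,0)$,
$J=(0,p_t^\vee)^{\sf T}$ define a curve $s_t$ in $\cals(8,2)$, and $s_0$ is not
in the image of $\Psi$.

For $t\neq0$, the section $s_t$ is $GL(W)$-equivalent to the member
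$(u,v)=(0,1)$ of the family
\[
  I=(z_0,z_1,0,0)\otimes1_V,\qquad
  J=(uz_1,-uz_0,vz_0,vz_1)^{\sf T}\otimes1_V,
\]
where $A=B=0$ and $(u,v)\in\Lambda$. The member $(1,0)$ is horizontal, and
hence is a smooth point of $\cals(8,2)$. Since $GL(W)\times\Lambda$ is
irreducible, the irreducible component through this point contains $s_t$ for
$t\ne0$, and therefore contains $s_0$.
\end{remark}

\subsection{The space of all twistor sections}

Let $[z_0:z_1:x:y]$ be coordinates on $\CP3$, and $\ell$ the line
$z_0=z_1=0$. A {\bf family of framed bundles} over a complex space $T$ is a
vector bundle on $T\times\CP3$ with a trivialization along $T\times\ell$. The
same definition applies to $\CP2$, with coordinates $[w:x:y]$ and the line
$w=0$.

We use Donaldson's theorem in its form for families (\cite{Do},
\cite[Chapter 2]{Na}, \cite[\S5]{BFG}). It says that framed families on $\CP2$
have no nontrivial automorphisms, and that $\calm_0(r,c)$ is the fine moduli
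space of framed bundles on $\CP2$ of rank $r$ with $c_2=c$.\footnote{These
sources work algebraically, and the analytic version follows. Given a
holomorphic family over $T$, form the complex space over $T\times\calm_0$ of
framed isomorphisms between it and the universal family. By GAGA, the
projection of this space to $T$ is bijective on points with values in local
Artin algebras, so it is an isomorphism.} The point $[X]$ corresponds to the
cohomology of the monad
$V\otimes\calo(-1)\to(V\oplus V\oplus W)\otimes\calo\to V\otimes\calo(1)$
with maps
\begin{equation}\label{monad}
  (wA+x,\ wB+y,\ wJ)^{\sf T}\qquad\text{and}\qquad(-wB-y,\ wA+x,\ wI).
\end{equation}

The passage to the pencil of planes through $\ell$ in the next proof follows
M.~Hauzer and A.~Langer \cite[\S7.3]{HL}, and descent along a blow-up is
classical (cf.\ \cite{Is}). As far as we recall, an early abstract of
\cite{JV1} was worded in terms of all bundles trivial on a line, so we claim
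no priority for the formulation.

\begin{theorem}\label{all}
The space $\cals(r,c)$ is the fine moduli space of all framed holomorphic
bundles on $\CP3$ of rank $r$ with $c_2=c$ (and any $c_3$). Under this
identification, $\Psi$ is the inclusion of the instanton bundles.
\end{theorem}

\begin{proof}
Let $Y$ be the quotient of $\Lambda\times\CP2$ by the action
\[
  \lambda(z,[w:x:y])=(\lambda z,[\lambda^{-1}w:x:y]),\qquad\lambda\in\C^*.
\]
The map $b(z,[w:x:y])=[wz_0:wz_1:x:y]$ presents $Y$ as the blow-up of $\CP3$
along $\ell$, with exceptional divisor $D=\{w=0\}=\CP1\times\ell$. We keep
the letters $b$ and $D$ after multiplying by a complex space $T$.

A holomorphic map $T\times\Lambda\to\calm_0$ is a framed family on
$T\times\Lambda\times\CP2$. By \eqref{monad}, $\lambda\in\C^*$ acts on
$\calm_0$ as the pullback under $w\mapsto\lambda w$. So the map is homogeneous
if and only if the family is $\C^*$-equivariant; the equivariant structure is
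unique and satisfies the cocycle condition, as there are no automorphisms. By
Lemma \ref{twistor}, maps $T\to\cals(r,c)$ therefore classify the bundles $F$
on $T\times Y$, trivialized along $D$, which have rank $r$ and $c_2=c$ on the
planes.

We must show that each such $F$ is the pullback of a unique framed family on
$\CP3$. The bundle $\calo(-D)$ is relatively ample for $b$. Hence, locally on
$T\times\CP3$, we have $R^1b_*F(-kD)=0$ for large $k$, by the relative form of
Serre's vanishing theorem \cite[Chapter IV]{BS}. For $k\ge0$, the bundle
$F(-kD)|_D$ restricts to $\calo(k)^r$ on the fibers of $D\to T\times\ell$, so
its $R^1b_*$ vanishes as well. Descending induction with the sequences
\[
  0\to F(-(k+1)D)\to F(-kD)\to F(-kD)|_D\to0
\]
gives $R^1b_*F(-D)=0$. The frame along $D$ thus extends to the preimage of a
neighborhood of any point of $T\times\ell$. Since $b$ is proper, it is a frame
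there if the neighborhood is small. As $b_*\calo=\calo$, the sheaf $E:=b_*F$
is locally free, $b^*E=F$, and $E$ is the only bundle with this property. The
frames of $F$ along $D$ are exactly the pullbacks of the frames of $E$ along
$T\times\ell$. This proves the first assertion.

For $X\in R$, the bundle attached to $\Psi(X)$ is the cohomology of the monad
on $\CP3$ obtained by writing $X(z)$ in place of $wX$ in \eqref{monad}. This
is the instanton bundle assigned to $X$ in \cite{FJ}.
\end{proof}

\subsection{The connection with symplectic holonomy}

Let $\caln_s$ be the normal bundle of a twistor section $s$, and let
$\calm_1^\circ\subset\calm_1(r,c)$ be the set where
$\caln_s\cong\calo(1)^{2rc}$. It is Zariski open, and it contains the
horizontal sections. On this set Theorem \ref{main} yields the application
announced in \cite{JV1}. We include a proof that avoids $3$-webs; it is a
complex version of the reconstruction of a metric from its twistor space in
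\cite[\S3(F)]{HKLR}.

\begin{corollary}\label{holonomy}
The space $\calm_1^\circ$ is a complex manifold of dimension $4rc$. It carries
a torsion-free holomorphic connection with holonomy in $Sp(2rc,\C)$, acting
on $\C^{2rc}\otimes\C^2$ through the first factor.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $\calm_1^\circ$ is open in $\cals(r,c)$. Since
$H^1(\caln_s)=0$, it is smooth, with tangent space
$H^0(\caln_s)=\cale_s\otimes H$. Here $\cale_s:=H^0(\caln_s(-1))$ and
$H:=H^0(\calo(1))$.

The holomorphic symplectic form $\Omega$ of $\calm_0$ comes from a constant
form on $\mathbf B$, so it has weight $2$ under $\C^*$. It gives a symplectic
form on the trivial bundle $\caln_s(-1)$, and hence a symplectic form $\sigma$
on $\cale$. For the evaluation map $\ev_z(s):=s(z)\in\calm_0$ we have
\[
  (\ev_z^*\Omega)(e\otimes h,e'\otimes h')=\sigma(e,e')\,h(z)h'(z).
\]
Taking linear combinations, we find that $\sigma\otimes\kappa$ is a closed
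$2$-form for every symmetric bilinear form $\kappa$ on $H$.

Fix a symplectic form $\epsilon$ on $H$, and let $\nabla$ be the Levi-Civita
connection of the holomorphic metric $g:=\sigma\otimes\epsilon$. For
$0\ne h\in H$, the sub-bundle $S:=\cale\otimes h$ satisfies $S^\perp=S$. It is
involutive, being the kernel of $d\ev_z$ where $h(z)=0$. Choose a symmetric
$\kappa$ with $\kappa(h,\cdot)=\epsilon(h,\cdot)$. Then
$\omega:=\sigma\otimes\kappa$ satisfies $\omega(v,\cdot)=g(v,\cdot)$ for
$v\in S$. For sections $v,w$ of $S$ and any vector field $u$, Koszul's formula
gives
\begin{align*}
  2g(\nabla_uv,w)&=v\,g(u,w)-w\,g(u,v)\\
  &\quad+g([u,v],w)-g([u,w],v)-g([v,w],u)\\
  &=d\omega(u,v,w)=0 .
\end{align*}
So $\nabla$ preserves every $\cale\otimes h$. Its holonomy therefore acts
through $\cale$, and it preserves $\sigma$ because it preserves $g$.
\end{proof}

\begin{remark}
The set $\calm_1^\circ$ can be smaller than $\calm_1(r,c)$. For $(r,c)=(4,1)$,
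consider the curve in $R$ given by
\[
  A=B=0,\quad I=(z_0,tz_1,0,0),\quad J=(0,0,z_0,t^{-1}z_1)^{\sf T},
  \qquad t\in\C^* .
\]
Its velocity is nonzero and fixes the coefficient of $z_0$, so it is not
tangent to a $G$-orbit. By Theorem \ref{main}, it gives a nonzero section of
$\caln_s$. The points $[X(1,0)]$ and $[X(0,1)]$ of $\calm_0$ do not depend on
$t$, so this section has two zeros, and $\caln_s\not\cong\calo(1)^8$. Thus the
additional assertion of \cite[\S\S1.4--1.5]{JV2}, that all framed instanton
bundles give sections with normal bundle $\calo(1)^{2rc}$, cannot be added to
Theorem \ref{main}. We make no claim about the smoothness or the dimension of
$\calm_1(r,c)$ outside $\calm_1^\circ$.
\end{remark}

\end{document}
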